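# Contagion triggering probabilities at and below threshold for generalized scale-free random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the probability that a single seed starts a global cascade on scale-free random networks in the regimes where the branching-process formula gives zero. The networks may be directed, undirected, mixed, correlated, or bipartite, and have degree exponent $2<\tau<3$. Nodes that resist a single exposure have thresholds growing as the $a$th power of their expected degree. For $a<3-\tau$, we prove that the triggering probability below the contagion threshold decays as a power of the network size, and we find the exponent and the prefactor. We also obtain the scaling function at the threshold. The usual contagion condition is then not necessary for spreading, as polynomially many nodes are triggers. For $a>3-\tau$, no node is a trigger below threshold.

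## I. Introduction

Whether one infected person, one early adopter, or one failed bank can set off a system-wide event is a basic question about spreading. On sparse random networks, the standard answer rests on local tree structure. Early in a cascade each node meets at most one infected neighbor, so only *vulnerable* nodes, which respond to a single exposure, matter [1].

Harris, Payne, and Dodds [2] turned this observation into a recursion for the triggering probability on generalized networks with bounded degrees. Its linearization gives the contagion condition $\rho>1$, where $\rho$ is the spectral radius of a gain matrix [3]. Lelarge [4] proved the corresponding dichotomy for the configuration model, and single-exposure reasoning remains the usual account of triggering on heterogeneous networks [5,6]. At and below threshold, this theory gives a limiting probability of zero and no rate.

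With many seeds, hubs are known to matter. For constant thresholds and $2<\tau<3$, Amini and Fountoulakis [7] found that the critical number of random seeds has order $n^{(\tau-2)/(\tau-1)}$ under the natural degree cutoff (see also [8]). Detering, Meyer-Brandis, Panagiotou, and Ritter [9,10] determined how fast thresholds must grow with degree for a network to withstand the infection of a small positive fraction of its nodes. The boundary $a=3-\tau$ appears in their work. Finite-size ignition laws have recently been obtained for near-regular graphs [11], which have no hubs.

We make two advances for a single seed. First, we compute the triggering probability to relative error $o(1)$ below threshold and in a window around it. To our knowledge, even the exponents are new. Second, we show that the contagion condition stops being necessary for single-seed spreading as $a$ drops below $3-\tau$.

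We borrow two ideas. One is to pass infection down through bands of decreasing degree [7]. The other is that a large subcritical cluster arises from one big jump, as in heavy-tailed branching processes [12]. We prove the forms of both that we need.

In Secs. II and III, we define the networks and the contagion process. In Sec. IV, we derive the triggering probabilities, and in Sec. V we revisit the contagion condition. We treat uncorrelated and bipartite networks in Sec. VI and conclude in Sec. VII.

## II. Generalized scale-free random networks

Each node $v\in\{1,\dots,n\}$ has a class $\nu_v$ in a finite set $\mathcal N$ and a weight $w_v\ge1$, which sets its expected degree. Classes and weights are deterministic, and $w_1\ge\dots\ge w_n$. Following Refs. [13,14], we include the arc $u\to v$ with probability

$$p_{uv}=1-\exp(-\kappa_{\nu_u\nu_v}w_uw_v/n),$$

where $\kappa$ is a nonnegative irreducible matrix. Distinct pairs of nodes are independent, but the two arcs within a pair may be coupled in any way. This allows undirected edges, directed edges, and mixtures of the two. The matrix $\kappa$ encodes correlations and multipartite structure.

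Fix $\tau\in(2,3)$, and put $\mu=\tau-1$ and $h=n^{1/\mu}$. Let $N_\nu(y)$ count the class $\nu$ nodes of weight greater than $y$. We assume the following.

* **(N1)** The empirical law of $(\nu_v,w_v)$ converges weakly. We write $F_\nu(dw)$ for the part of the limit in class $\nu$.
* **(N2)** We have $w_v\le C(n/v)^{1/\mu}$, and there are constants $c_\nu\ge0$, not all zero, with
$$\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{K\le y\le h/K}\left|y^\mu N_\nu(y)/n-c_\nu\right|=0.$$
* **(N3)** For each fixed $i$, $w_i/h\to\xi_i>0$ and $\nu_i$ is eventually constant.

Thus $h$ is the scale of the largest hubs. We let $z$ be the row vector with entries $z_\nu=\int w\,F_\nu(dw)$.

## III. Contagion with reinforcement

Node $v$ is independently vulnerable with probability $B_v=B_{\nu_v}(w_v)$, where $B_\nu$ is continuous $F_\nu$-almost everywhere. A vulnerable node is infected by one infected in-neighbor. Any other node needs $\theta_v\ge2$ distinct infected in-neighbors. Infection is permanent. We make two assumptions.

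* **(C1)** As $w\to\infty$, $w^\alpha B_\nu(w)\to b_\nu<\infty$, where $3-\tau<\alpha\le1$. If $\alpha<1$, then $\sum_\nu b_\nu c_\nu>0$. Faster decay is covered by $\alpha=1$, $b_\nu=0$. For every class, $m_\nu=\int w^2B_\nu(w)F_\nu(dw)>0$.
* **(C2)** Uniformly as $w_v\to\infty$, $\theta_v/w_v^a\to r_{\nu_v}\in(0,\infty)$, where $0\le a\le1$.

The bound $\alpha>3-\tau$ makes $m_\nu$ finite. Constant thresholds correspond to $a=0$ and fractional thresholds to $a=1$.

Let $Q_n$ be the probability that a uniformly chosen seed infects at least $\delta_0n$ nodes, averaged over the seed, the arcs, and the vulnerabilities. Here $\delta_0>0$ is any sufficiently small constant (see Lemma 2).

For these networks, the recursion of Ref. [2] reads

$$q_\nu=\sum_{\nu'}\kappa_{\nu\nu'}\int wB_{\nu'}(w)\,(1-e^{-wq_{\nu'}})F_{\nu'}(dw),\qquad Q=\sum_\nu\int(1-e^{-wq_\nu})F_\nu(dw).\tag{1}$$

The gain matrix is $R_{\nu\nu'}=\kappa_{\nu\nu'}m_{\nu'}$. When its spectral radius $\rho$ is at most one, Eq. (1) gives $Q=0$.

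## IV. Triggering probabilities

### A. Physical picture and results

An infected set of total weight $W$ exposes a top hub about $Wh/n$ times, while the hub's threshold is about $h^a$. The hub therefore becomes infected when $W$ reaches the scale

$$x=nh^{a-1}=n^{(\tau-2+a)/(\tau-1)}.$$

If $a<3-\tau$, then $x\ll h$. The hub then brings more weight than was needed to infect it, and the cascade runs away. Triggering thus requires only a cluster of weight $x$, which is polynomially rare.

To describe the hubs' response, take nonnegative vectors $P,J$ indexed by class. Here $P$ measures exposure from many small nodes and $J$ measures exposure from one large node. For $a=0$, define

$$H(P,J)=1-\prod_{i\ge1}\Pr\left[\mathrm{Poi}(\xi_iP_{\nu_i})+\mathrm{Ber}(1-e^{-\xi_iJ_{\nu_i}})<r_{\nu_i}\right],$$

with independent Poisson and Bernoulli variables. For $0<a<3-\tau$, define

$$H(P,J)=\mathbf 1\left\{\max_i\ \xi_i^{1-a}P_{\nu_i}/r_{\nu_i}>1\right\}.\tag{2}$$

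We put $\beta=\tau+\alpha-2\in(1,\mu]$ and write $e_\nu$ for the unit row vectors.

**Theorem 1 (below threshold).** *Let $\rho<1$ and $a<3-\tau$. Put $G=(I-R)^{-1}$, $\Lambda=RG\kappa$, and*

$$A_\nu=c_\nu\left[\mathbf 1\{\alpha=1\}+\frac{\mu}{\beta}\,b_\nu\,(zG\kappa)_\nu\right].$$

*Then*

$$Q_n\sim x^{-\beta}\sum_\nu A_\nu\int_0^\infty H(ye_\nu\Lambda,\,ye_\nu\kappa)\,\beta y^{-\beta-1}\,dy,\tag{3}$$

*and the sum is positive and finite.*

The two terms in $A_\nu$ are the two ways of building a large cluster. Either the seed has weight of order $x$, or its small cluster reaches a vulnerable node of that weight.

For the threshold case $\rho=1$, let $\ell$ and $f$ be positive left and right Perron vectors of $R$ with $\ell f=1$. Define

$$\gamma_\nu=\sum_{\nu'}\kappa_{\nu\nu'}f_{\nu'}^2\int w^3B_{\nu'}(w)F_{\nu'}(dw),\qquad\sigma=\ell\gamma.$$

We allow $\kappa$ to be multiplied by a scalar tending to one. We write $R_n$ for the resulting finite-size gain matrix, in which $m_\nu$ is replaced by $n^{-1}\sum_{v:\nu_v=\nu}B_vw_v^2$.

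**Theorem 2 (at threshold).** *Suppose that every $B_\nu$ vanishes for large weights, that $a<\min\{3-\tau,(4-\tau)/3\}$, and that $R_n$ has spectral radius $1+(\lambda+o(1))x^{-1/2}$ with $\lambda\in\mathbb R$. Then*

$$Q_n\sim\frac{zf}{\sqrt x}\left[\frac{2\max(\lambda,0)}{\sigma}+\int_0^\infty H(y\ell\kappa,0)\,\Pi(dy)\right],\qquad\Pi(dy)=\frac{e^{-\lambda^2y/2\sigma}}{\sqrt{2\pi\sigma y^3}}\,dy.\tag{4}$$

The first term in Eq. (4) is what the expansion of Eq. (1) predicts. The second is the contribution of the hubs, and it is positive for every $\lambda$. The measure $\Pi$ is the classical limit for the size of a near-critical branching process.

### B. Following the cascade

Below, $C$ and $c$ are positive constants that may change from line to line. A probability is *negligible* if it is at most $e^{-n^c}$ for large $n$. For a set $S$ of nodes, $w(S)$ is its total weight and $\mathbf w(S)$ is the row vector of its weights by class.

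We may assume that all arcs are independent. Indeed, the final infected set can be found by inspecting only arcs that lead from infected nodes to currently uninfected ones. This inspects at most one arc in each pair, so the law of the final set from a given seed depends only on the $p_{uv}$.

Put $L=n^\eta$, $\bar x=\min(x,h)$, and $T_0=\bar xL^2$. We take $\eta>0$ small enough for the finitely many comparisons between powers of $n$ made below. In particular, $L^3T_0=o(n)$ and $Lh=o(n)$. A node is *light* if its weight is at most $L$ and *heavy* otherwise. A heavy node that is not vulnerable is *guarded*.

We first explore the cascade with guarded nodes held immune. An infected node is *active* until it has been processed. At each step we process a lightest active node $u$.

* For each uninfected light node $v$, we reveal whether $u\to v$ is present. On the first such arc, we call $v$ *touched* and reveal whether it is vulnerable. A light seed also counts as touched.
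* For each uninfected heavy node $v$, we ask only whether $v$ is both vulnerable and the target of an arc from $u$.

We stop when no active node remains, or *abort* once more than $T_0$ nodes have been touched. Let $S$ be the final processed set and $\mathcal I$ the final infected set of the exploration. They agree unless we abort.

Given the past, a step infects nodes independently, node $v$ with probability $p_{uv}\chi_v$. Here $\chi_v=B_v$ for untouched light nodes and $\chi_v\le1$ for the at most $T_0$ touched nodes. For heavy nodes $\chi_v\le B_v$, since negative answers only make vulnerability less likely. By (N2) and (C1), for all $t\ge1$,

$$\frac1n\sum_{w_v>t}\chi_vw_v^j\le Ct^{j-1-\beta}\quad(j=1,2),\qquad\frac1n\sum_{w_v\le t}\chi_vw_v^3\le Ct^{2-\beta}.\tag{5}$$

Touched nodes enter the first sum only if $t<L$, and then add at most $L^jT_0/n\le L^{j-3}\le t^{j-1-\beta}$. They add at most one to the second.

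Let $\Delta$ be the vector of weights, by class, infected in a step. For bounded $w_v$ we have $p_{uv}=(1+o(1))\kappa_{\nu_u\nu_v}w_uw_v/n$ uniformly in $u$. Together with (N1) and Eq. (5), this gives

$$\mathbf E[\Delta\mid\text{past}]=w_u\,(e_{\nu_u}R+o(1))\tag{6}$$

uniformly over steps. The same holds if we count only nodes of weight at most $t$, provided $t\to\infty$.

The number of nodes newly touched in a step is a sum of independent indicators with mean at most $Cw_u$. Hence $\exp(\text{number touched}-C\times\text{processed weight})$ is a supermartingale for large enough $C$, and

$$\Pr(\text{abort},\ w(S)\le\bar xL)\ \text{ is negligible.}\tag{7}$$

We say that a guarded node $v\notin S$ is *ignited* if it has at least $\theta_v$ in-neighbors in $S$. If there is neither an abort nor an ignition, then $S$ is the final set of the true cascade. Given the exploration, let $\psi$ be the probability that some node is ignited, and $\psi_k$ the probability that one of the nodes $1,\dots,k$ is ignited.

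**Lemma 1.** *(a) If $a=0$, then $\psi\le C(w(S)/x)^2$. If $a>0$, then $\psi$ is negligible whenever $w(S)\le cx$, for a suitable $c$.*

*(b) Let $a<3-\tau$, and consider a sequence of explorations that leave no heavy node active. Suppose $S$ consists of a set $D$ and at most one further node, of class $\nu$ and weight $(y+o(1))x$. Suppose also that $\mathbf w(D)/x\to d$ and that the heavy nodes of $D$ have total weight $o(x)$. Put $P=d\kappa$ and $J=ye_\nu\kappa$, with $J=0$ if there is no further node. If $a>0$, assume that the maximum in Eq. (2) is not $1$. Then $\psi\to H(P,J)$ and $\lim_k\limsup_n(\psi-\psi_k)=0$.*

*Proof.* The exploration does not depend on arcs into guarded nodes. So, given the exploration and all vulnerabilities, the numbers $E_v$ of arcs from $S$ to guarded nodes $v\notin S$ are independent sums of independent indicators. By (N2), the mean of $E_v$ is at most

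$$Cw(S)w_v/n\le C\,\frac{w(S)}{x}\,w_v^a\,v^{-(1-a)/\mu}.$$

If $a=0$, then $\Pr(E_v\ge2)\le C(w(S)/x)^2v^{-2/\mu}$, which is summable in $v$. If $a>0$, then $\theta_v\ge cw_v^a\ge cL^a$, and Chernoff's bound makes ignition of $v$ negligible once the mean is below $\theta_v/2$. This proves (a). It also shows, in the setting of (b), that the contribution of the nodes $v>k$ vanishes as $n\to\infty$ and then $k\to\infty$.

Now fix $i$. Since $x=o(h)$, node $i$ lies outside $S$, and it is guarded with conditional probability at least $1-B_i\to1$. Since $Lh=o(n)$ and the heavy nodes of $D$ have weight $o(x)$,

$$\sum_{u\in D}p_{ui}=(\xi_iP_{\nu_i}+o(1))h^a.$$

For $a=0$, the largest term tends to zero. The arcs from $D$ therefore have a Poisson limit, and the further node supplies the Bernoulli variable. For $a>0$, $E_i/h^a\to\xi_iP_{\nu_i}$ in probability, while $\theta_i/h^a\to r_{\nu_i}\xi_i^a$. Independence over $i$ completes the proof. ∎

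### C. From one hub to a global cascade

**Lemma 2.** *Let $a<3-\tau$. There is $\delta_0>0$ such that the following holds for every $\varepsilon>0$, conditionally on the vulnerabilities and outside a set of them of negligible probability. Let $w(U)\le h$, and let $u\notin U$ have $w_u\ge xn^\varepsilon$. Except with negligible probability, infecting $u$ infects at least $\delta_0n$ nodes, using only arcs that leave nodes outside $U$.*

*Proof.* Because $m_\nu>0$, there are constants $M$ and $\epsilon_1>0$ such that, except with negligible probability, each class has at least $2\epsilon_1n$ vulnerable nodes of weight at most $M$. Those outside $U\cup\{u\}$ form a *reserve*. Choose a class $\nu_*$ with $c_{\nu_*}>0$ and a class $\nu_0$ with $\kappa_{\nu_0\nu_*}>0$. Call a set *fresh* if it is infected, avoids $U$, and has had none of its outgoing arcs inspected. We alternate two moves.

*Relay.* Take a fresh set of class $\nu$ and weight at least $N$, where $N\le n$. If $\kappa_{\nu\nu'}>0$, each reserve node of class $\nu'$ receives an arc from this set with probability at least $cN/n$. While $\epsilon_1n$ such nodes remain, at least $cN$ are infected, except with probability $e^{-cN}$. We remove $\lceil cN\rceil$ of them from the reserve as the next fresh set.

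By irreducibility, at most $|\mathcal N|$ such steps yield a fresh set of at least $\epsilon_2N$ nodes of class $\nu_0$, for a constant $\epsilon_2>0$. They use $O(N)$ reserve nodes.

*Amplification.* Take a fresh set of at least $N$ nodes of class $\nu_0$, where $\epsilon_2xn^\varepsilon\le N\le\delta_0n$. For a large constant $\Theta$, put $y=(\Theta n/N)^{1/(1-a)}$. Consider the band of class $\nu_*$ nodes with weights in $(y,2^{1/(1-a)}y]$.

For small $\delta_0$, $y$ exceeds any prescribed constant, including $M$. Also $y\le Chn^{-\varepsilon}$. By (N2), the band contains at least $cny^{-\mu}\ge n^c$ nodes. At most $h/y=o(ny^{-\mu})$ of them lie in $U$. We discard these, and $u$.

A band node $v$ receives on average at least $cNw_v/n\ge c\Theta w_v^a$ arcs from the fresh set. By (C2) and Chernoff's bound, it is infected with probability at least $1/2$ once $\Theta$ is large. These events are independent. Except with negligible probability, we thus obtain a fresh set of weight at least

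$$cny^{1-\mu}=c'n(N/n)^\zeta,\qquad\zeta=\frac{\tau-2}{1-a}<1.$$

For small $\delta_0$, this exceeds $2N/\epsilon_2$. A relay then gives at least $2N$ fresh nodes of class $\nu_0$.

Starting with a relay from $u$, we double $N$ until it exceeds $\delta_0n$. Successive bands are disjoint. In total we use $O(\delta_0n)$ reserve nodes, so the reserve lasts if $\delta_0$ is small. There are $O(\log n)$ rounds, each with negligible failure probability. ∎

The exploration and the ignition events depend only on vulnerabilities and on arcs leaving $S$. We may therefore apply Lemma 2 with $U=S$ and $u$ an ignited hub. For each fixed $k$ and $a<3-\tau$, we obtain

$$Q_n\ge\mathbf E[\psi_k;\ w(S)\le h]-e^{-n^c}.\tag{8}$$

### D. Below threshold

Let $\rho<1$. For $t\ge1$, let $S_t$ be the set of nodes processed before any node of weight greater than $t$ is processed.

**Lemma 3.** *We have $\mathbf E\,w(S_t)^2\le Ct^{2-\beta}$ and $\Pr(w(\mathcal I)>t)\le Ct^{-\beta}$. From any step onward, the expected weight still to be processed is at most $C$ times the weight then active.*

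*Proof.* Let $f$ be a positive right Perron vector of $R$, fix $\rho'\in(\rho,1)$, and put

$$Y=\sum_{v\text{ active}}f_{\nu_v}w_v+(1-\rho')\sum_{v\text{ processed}}f_{\nu_v}w_v.\tag{9}$$

Then $Y$ is comparable to the infected weight. Processing $u$ changes $Y$ by $\Delta f-\rho'f_{\nu_u}w_u$, which has negative mean by Eq. (6). This gives the last assertion, and with it $\mathbf E\,w(S)\le C$.

Let $Y^t$ count only nodes of weight at most $t$, and stop it when $S_t$ is complete. It is also a nonnegative supermartingale. Its initial second moment is at most $Ct^{2-\mu}\le Ct^{2-\beta}$. By Eq. (5), the conditional variance of a step is at most $Cw_ut^{2-\beta}$. Since $Y^t$ is bounded by its initial value plus its martingale part, its final second moment is at most $Ct^{2-\beta}$. This proves the first assertion.

The first infected node of weight greater than $t$ is either the seed or is infected from $S_t$. By Eq. (5), such a node exists with probability at most $Ct^{-\mu}+Ct^{-\beta}\,\mathbf E\,w(S_t)\le Ct^{-\beta}$. If there is none, then $w(\mathcal I)\le CY^t$, and Markov's inequality for $(Y^t)^2$ gives the tail bound. ∎

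*Proof of Theorem 1.* By Lemma 3 and Eq. (7), $\Pr(\text{abort})=o(x^{-\beta})$. Since $\beta>1$, the variables $w(\mathcal I)$ are uniformly integrable. Fix $\delta>0$, put $t=\delta x$, and call a node *big* if its weight exceeds $t$. Let $\mathcal B$ be the set of big nodes infected by the time $S_t$ is complete.

*No big node.* If $\mathcal B=\emptyset$, then $S=S_t$. Lemmas 1(a) and 3 give

$$\mathbf E[\psi;\ \mathcal B=\emptyset]\le C\delta^{2-\beta}x^{-\beta}+e^{-n^c}.\tag{10}$$

*Reaching a big node.* Sum Eq. (6) over the steps in $S_t$, counting only nodes that are not big. Aborted explorations contribute $o(1)$ by uniform integrability. We find $\mathbf E\,\mathbf w(S_t)=z+\mathbf E\,\mathbf w(S_t)R+o(1)$, so $\mathbf E\,\mathbf w(S_t)\to zG$.

Suppose the seed is not big. The set $S_t$ does not depend on the vulnerabilities of big nodes or on arcs into them. Given $S_t$, big nodes $v$ therefore join $\mathcal B$ independently, with probabilities

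$$B_v\left[1-\exp\left(-w_v(\mathbf w(S_t)\kappa)_{\nu_v}/n\right)\right].$$

These sum to at most $C_\delta\,w(S_t)x^{-\beta}$. By uniform integrability, outcomes with $w(S_t)>K$ contribute a vanishing multiple of $x^{-\beta}$ as $K\to\infty$. When $w(S_t)\le K$, the exponential can be linearized, and $|\mathcal B|\ge2$ has probability $O(x^{-2\beta})$. Partial summation with (N2) and (C1) gives

$$\frac1n\sum_{\nu_v=\nu,\ w_v>yx}B_vw_v=\left(\frac\mu\beta b_\nu c_\nu+o(1)\right)(yx)^{-\beta}.$$

The seed itself has class $\nu$ and weight greater than $yx$ with probability $(c_\nu+o(1))(yx)^{-\mu}$. This is of order $x^{-\beta}$ only when $\alpha=1$. Adding the two routes, we have for $y\ge\delta$

$$x^\beta\Pr(\mathcal B=\{v\}\text{ with }\nu_v=\nu,\ w_v>yx)\to A_\nu y^{-\beta}.\tag{11}$$

In particular, $\Pr(\mathcal B\ne\emptyset)$ has order $x^{-\beta}$. Conditionally on this event, $w(S_t)$ is tight, and with probability tending to one there is no abort and $\mathcal B$ is a single node $v$.

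*The cluster of the big node.* Condition further on the exploration up to the completion of $S_t$, with $w_v\le Kx$. Let $D'$ be the set of nodes infected afterward. By Lemma 3, the expected weight processed afterward is $O(x)$.

By Eq. (5), the nodes of $D'$ with weight greater than $M$ have expected total weight $O(xM^{1-\beta})$. For the other nodes, the sum of the centered increments has variance $O(Mx)$. Letting $n\to\infty$ and then $M\to\infty$, Eq. (6) gives

$$\mathbf w(D')=(w_ve_{\nu_v}+\mathbf w(D'))R+o_{\Pr}(x).$$

Hence $\mathbf w(D')=w_ve_{\nu_v}RG+o_{\Pr}(x)$. Taking $M=L$ shows that the heavy nodes of $D'$ have weight $o_{\Pr}(x)$.

Lemma 1(b) now applies with $D=S_t\cup D'$, $y=w_v/x$, and $P=ye_{\nu_v}\Lambda$. The one exceptional value of $y$ in each class carries no mass in Eq. (11). Thus

$$x^\beta\,\mathbf E[\psi;\ \mathcal B\ne\emptyset]\to\sum_\nu A_\nu\int_\delta^\infty H(ye_\nu\Lambda,ye_\nu\kappa)\,\beta y^{-\beta-1}dy.\tag{12}$$

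The same limit holds for $x^\beta\,\mathbf E[\psi_k;\ \mathcal B\neq\emptyset,\ w(S)\le h]$ as $n\to\infty$ and then $k\to\infty$.

*Conclusion.* We have

$$Q_n\le\mathbf E\psi+\Pr(\text{abort})+\Pr(w(\mathcal I)\ge\delta_0n),$$

and the last two terms are $o(x^{-\beta})$. Combining this with Eqs. (8), (10), and (12), and letting $\delta\to0$, proves Eq. (3).

The integrals are finite because $H=O(y^2)$ near zero and $\beta<2$. Irreducibility makes every entry of $\Lambda$ and $zG\kappa$ positive, so the sum is positive. ∎

### E. At threshold

*Proof of Theorem 2.* Every infected node other than the seed is now light. The bound $a<(4-\tau)/3$ makes $x$ a power of $n$ below $2/3$, so $L^2T_0/n=o(x^{-1/2})$. For every step after the first, Eq. (6) therefore sharpens to

$$\mathbf E[\Delta\mid\text{past}]=w_u\left(e_{\nu_u}R_n+o(x^{-1/2})\right).\tag{13}$$

At every step, the conditional variances of the entries of $\Delta$ are at most $Cw_u$. Write $W$ and $V$ for the processed and active weight vectors, and put $X=Wf$. Let $f_n\to f$ be right Perron vectors of $R_n$.

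*Composition of the cluster.* The seed has weight greater than $x^{0.9}$ with probability $o(x^{-1/2})$. Otherwise,

$$w(S)\le x^{0.9}+LT_0\le2xL^3\le h.$$

The sum of the centered increments then has second moment $O(xL^3)$. By Chebyshev's inequality, it is $O(x^{0.9})$ except with probability $o(x^{-1/2})$. Outside these exceptional events, at termination

$$W+V=WR_n+O(x^{0.9}).$$

Multiplying by $f_n$ gives $V=O(x^{0.9})$. Hence $W(I-R)=O(x^{0.9})+o(X)$. The left kernel of $I-R$ is spanned by $\ell$, so

$$W=X\ell+O(x^{0.9})+o(X).\tag{14}$$

*Weight of the cluster.* For $s>0$, let

$$\phi(s)=\frac{\lambda+\sqrt{\lambda^2+2\sigma s}}{\sigma},$$

the positive root of $\sigma\phi^2/2-\lambda\phi=s$. The vector $\lambda\phi f-\phi^2\gamma/2+sf$ is annihilated by $\ell$, so it equals $(I-R)g$ for some $g$. Put $q(s)=\phi x^{-1/2}f_n+g/x$, which is positive for large $n$. Then

$$R_nq=q+(\phi^2\gamma/2-sf)/x+o(1/x).$$

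For a step after the first, expand the logarithm of

$$\mathbf E[e^{-\Delta q}\mid\text{past}]=\prod_v\left[1-p_{uv}\chi_v(1-e^{-w_vq_{\nu_v}})\right]$$

to second order in $q$. We use Eq. (13) for the linear term and $L^3T_0=o(n)$ for the quadratic term. The remainder is $o(w_u/x)$ because $Lq\to0$ and $p_{uv}\to0$ uniformly over light nodes. This gives

$$\log\mathbf E[e^{-\Delta q}\mid\text{past}]=-w_u\left[(R_nq)_{\nu_u}-\frac{\phi^2\gamma_{\nu_u}}{2x}+o(1/x)\right]=-w_u\left[q_{\nu_u}-\frac{sf_{\nu_u}}{x}+o(1/x)\right].$$

Consider $Z=\exp(-Vq(s')-sX/x)$, where $s'>0$. A step multiplies its conditional mean by $\exp[w_u((s'-s)f_{\nu_u}+o(1))/x]$. After the first step, $Z$ is therefore a bounded submartingale if $s'>s$ and a bounded supermartingale if $s'<s$.

Given the seed $u$, the mean of $Z$ just after the first step is $\exp[-(1+o(1))w_uf_{\nu_u}\phi(s')x^{-1/2}]$, uniformly in $u$. Seed weights are uniformly integrable, so at that time

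$$1-\mathbf EZ\sim(zf)\,\phi(s')\,x^{-1/2}.$$

At termination, $Z=e^{-sX/x}$ unless we abort. If we abort, Eq. (7) shows that both quantities are at most $e^{-cL}$, except with negligible probability. Optional stopping, followed by $s'\to s$ from each side, gives

$$x^{1/2}\left(1-\mathbf Ee^{-sX/x}\right)\to(zf)\,\phi(s)=(zf)\left[\frac{2\max(\lambda,0)}\sigma+\int_0^\infty(1-e^{-sy})\,\Pi(dy)\right].$$

Now consider the finite measures $x^{1/2}(1-e^{-y})\Pr(X/x\in dy)$. Their total masses tend to $(zf)\phi(1)$, and their Laplace transforms tend to $(zf)[\phi(s+1)-\phi(s)]$. They therefore converge weakly on $[0,\infty]$. The limit is $(zf)(1-e^{-y})\Pi(dy)$, plus an atom of mass $2(zf)\max(\lambda,0)/\sigma$ at infinity. It has no atom at zero.

*Conclusion.* We split according to the final value of $X$.

* On $X\le\delta x$, Lemma 1(a) bounds the contribution to $x^{1/2}\mathbf E\psi$ by a quantity that vanishes as $n\to\infty$ and then $\delta\to0$.
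* On $\delta x<X\le Kx$, Eq. (14) and Lemma 1(b) apply with $D=S$. They give the integral of $(zf)H(y\ell\kappa,0)$ against $\Pi$ over $(\delta,K]$, for $\psi$ and, as $k\to\infty$, for $\psi_k$.
* On $X>Kx$, Eq. (14) shows that node $1$ receives on average at least $cKh^a$ arcs from $S$. Since $\theta_1=O(h^a)$, we have $\psi_1\to1$ as $n\to\infty$ and then $K\to\infty$.

By Eq. (7),

$$Q_n\le\mathbf E[\psi;\ X\le Kx]+\Pr(X>Kx)+e^{-n^c}.$$

Equation (8) supplies the matching lower bound. Letting $\delta\to0$ and $k,K\to\infty$ proves Eq. (4). ∎

## V. Connection with the contagion condition

The contagion condition concerns the possibility of spreading from some single seed. Call a node a *trigger* if seeding it infects at least $\delta_0n$ nodes in the realized network.

**Theorem 3.** *Fix a small $\varepsilon>0$. The following hold except with negligible probability.*

*(i) If $a<3-\tau$, then for any value of $\rho$, every node of weight at least $xn^\varepsilon$ is a trigger. The number of such nodes has order $n^{3-\tau-a-\mu\varepsilon}$.*

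*(ii) If $a>3-\tau$ and $\rho<1$, then no single seed infects more than $n^{1/(\tau-1)+\varepsilon}$ nodes.*

*Proof.* For (i), apply Lemma 2 with $U=\emptyset$ and take a union bound over seeds. The count follows from (N2).

For (ii), take $\eta\le\varepsilon$ and return to $Y$ in Eq. (9). All weights are at most $Ch$. For a small constant $\epsilon_3>0$, we therefore have

$$e^{\epsilon_3f_{\nu_v}w_v/h}-1\le(1+C\epsilon_3)\,\epsilon_3f_{\nu_v}w_v/h.$$

By Eq. (6), a step multiplies the conditional mean of $e^{\epsilon_3Y/h}$ by at most

$$\exp\left\{\frac{\epsilon_3w_uf_{\nu_u}}{h}\left[(1+C\epsilon_3)(\rho+o(1))-\rho'\right]\right\}\le1.$$

Initially $Y\le Ch$. For every seed, it follows that $\Pr(w(\mathcal I)>hL)\le Ce^{-cL}$.

Here $\bar x=h$ and $hL=o(x)$. On the event $w(\mathcal I)\le hL$, an abort has negligible probability by Eq. (7), and so does an ignition by Lemma 1(a). The true cascade is then $S$, which has at most $hL$ nodes. A union bound over seeds completes the proof. ∎

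Thus $\rho<1$ rules out single-seed cascades when $a>3-\tau$, and fails to do so when $a<3-\tau$. Table I collects the results.

| Regime | Recursion (1) | Triggering probability $Q_n$ |
|---|---|---|
| $\rho<1$, $a>3-\tau$ | $Q=0$ | at most $e^{-n^c}$ |
| $\rho<1$, $a<3-\tau$ | $Q=0$ | $\sim\text{const}\times n^{-(\tau+\alpha-2)(\tau-2+a)/(\tau-1)}$ |
| $\rho=1$, as in Theorem 2 | $Q=0$ | $\sim\text{const}\times n^{-(\tau-2+a)/(2\tau-2)}$ |

*Table I. Single-seed triggering for $2<\tau<3$. The constants are given by Eqs. (3) and (4).*

## VI. Applications

### A. Uncorrelated networks

Take one class with $\kappa=1$, so that $R=\rho$, and write $c,b,r,z$ for its parameters. For $\alpha=1$ and $0<a<3-\tau$, Eq. (3) becomes

$$Q_n\sim c\left(1+\frac{bz}{1-\rho}\right)\left(\frac{\rho\,\xi_1^{1-a}}{r(1-\rho)}\right)^{\tau-1}n^{-(\tau-2+a)}.\tag{15}$$

The expected number of triggers, $nQ_n$, has order $n^{3-\tau-a}$. Under the hypotheses of Theorem 2 with $\lambda=0$ and $a>0$, we have $\sigma=\int w^3B(w)F(dw)$ and

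$$Q_n\sim z\sqrt{\frac{2\,\xi_1^{1-a}}{\pi\sigma r}}\;n^{-(\tau-2+a)/(2\tau-2)}.$$

For constant thresholds, all the top hubs contribute through the product in $H$. With $\tau=5/2$ and bounded vulnerable weights, for example, $Q_n$ has order $n^{-1/2}$ below threshold and $n^{-1/6}$ at threshold.

Now suppose the weights are independent Pareto variables. Their order statistics can be represented as $w_i=(c\,\Gamma_{n+1}/\Gamma_i)^{1/\mu}$, where the $\Gamma_i$ are the points of a unit-rate Poisson process. Then (N1)–(N3) hold almost surely, with $\xi_i=(c/\Gamma_i)^{1/\mu}$. By Eq. (15), $n^{\tau-2+a}Q_n$ converges in law to a constant multiple of $\Gamma_1^{-(1-a)}$. The triggering probability is therefore not self-averaging over weight sequences.

### B. Bipartite networks

Take two classes with $\kappa_{12}=\kappa_{21}=1$ and $\kappa_{11}=\kappa_{22}=0$, so that $\rho^2=m_1m_2$. Let class 1 be scale-free and let class 2 have bounded weights. Direct computation gives

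$$\Lambda_{11}=\frac{m_2}{1-m_1m_2},\qquad(zG\kappa)_1=\frac{z_1m_2+z_2}{1-m_1m_2}.$$

For $m_1m_2<1$, $\alpha=1$, and $0<a<3-\tau$, Eq. (3) yields

$$Q_n\sim c_1\left(1+b_1\frac{z_1m_2+z_2}{1-m_1m_2}\right)\left(\frac{m_2\,\xi_1^{1-a}}{r_1(1-m_1m_2)}\right)^{\tau-1}n^{-(\tau-2+a)}.$$

Hubs on one side suffice, since vulnerable nodes on the other side relay infection between them.

## VII. Concluding remarks

On scale-free networks with slowly growing thresholds, a cluster need not survive forever to start a global cascade. It need only grow large enough to infect one of the largest hubs. This yields the triggering probability at and below threshold from the gain matrix, the degree tail, and the top of the degree sequence.

Our proofs cover networks with independent pairs and prescribed expected degrees. We have not treated exactly prescribed degrees, the boundary $a=3-\tau$, or the threshold case outside the hypotheses of Theorem 2.
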